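\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Hs}{\dot H^s}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\RE}{Re}
\DeclareMathOperator{\Div}{div}

\begin{document}

\title{\bf A short proof of the classification of stable solutions
to the fractional Lane-Emden equation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Luo, Wei and Zou on the solutions of
\[
(-\Delta)^s u=|u|^{p-1}u\quad\hbox{in }\R^n
\]
that are stable outside a compact set. It rests on one weighted inequality for
the Riesz potential, and needs no extension, monotonicity formula or blow-down.
The theorem was stated for $2<s<3$; the proof works for all $0<s<n/2$.
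\end{abstract}

\section{Introduction and Main results}

This paper concerns the equation
\begin{equation}\label{LE}
(-\Delta)^s u=|u|^{p-1}u\quad\hbox{in }\R^n,\qquad p>1,\quad 0<s<n/2,
\end{equation}
whose solutions may change sign and need not be radial or bounded.

For $s=1$, Gidas and Spruck \cite{GS} excluded positive solutions below the
Sobolev exponent. Farina \cite{Fa} showed that under a stability assumption a
Liouville theorem holds up to the larger exponent of Joseph and Lundgren
\cite{JL}. The case $s=2$ was settled by D\'avila, Dupaigne, Wang and Wei
\cite{DDWW} with a monotonicity formula and a blow-down argument. Combined with
the extensions of Caffarelli-Silvestre \cite{CS} and Yang \cite{Ya}, that method
was applied to $0<s<1$ by D\'avila, Dupaigne and Wei \cite{DDW}, to $1<s<2$ by
Fazly and Wei \cite{FW}, and to $2<s<3$ by Luo, Wei and Zou \cite{LWZ}. The
last three authors also treated $s=3,4$, and integers $s\ge5$ in large
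dimensions \cite{LWZ2}.

The method becomes heavier as $s$ grows. For $2<s<3$ it requires a monotonicity
formula for a degenerate sixth order equation, numerical bounds on the
Joseph-Lundgren exponent to determine the sign of that formula, and a separate
classification of homogeneous solutions. The proof below uses none of these.

We write $\|\varphi\|_{\Hs}=\|(-\Delta)^{s/2}\varphi\|_{L^2(\R^n)}$ and
$p_s(n)=\frac{n+2s}{n-2s}$.

\begin{definition}\label{def}
A solution of \eqref{LE} is a function $u\in C^1(\R^n)$ with
$\int_{\R^n}|u|(1+|x|)^{-n-2s}dx<\infty$ such that
$\int u\,(-\Delta)^s\varphi=\int|u|^{p-1}u\,\varphi$ for all
$\varphi\in C_c^\infty(\R^n)$. It is stable outside a compact set if, for some
$R_0\ge1$,
\begin{equation}\label{stab}
p\int_{\R^n}|u|^{p-1}\varphi^2\le\|\varphi\|_{\Hs}^2
\quad\hbox{for all }\varphi\in C_c^\infty(\R^n\setminus\overline{B_{R_0}}).
\end{equation}
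It is stable if this inequality holds for all $\varphi\in C_c^\infty(\R^n)$.
\end{definition}

\begin{theorem}\label{main}
Let $0<s<n/2$, and let $u$ be a solution of \eqref{LE} that is stable outside a
compact set.
\begin{itemize}
\item[(1)] If $1<p<p_s(n)$, then $u\equiv0$.
\item[(2)] If $p>p_s(n)$ and
\begin{equation}\label{JL}
p\,\frac{\Gamma(\frac n2-\frac s{p-1})\,\Gamma(s+\frac s{p-1})}
{\Gamma(\frac s{p-1})\,\Gamma(\frac{n-2s}2-\frac s{p-1})}
>\frac{\Gamma(\frac{n+2s}4)^2}{\Gamma(\frac{n-2s}4)^2},
\end{equation}
then $u\equiv0$.
\item[(3)] If $p=p_s(n)$, then $\|u\|_{\Hs}^2=\int_{\R^n}|u|^{p+1}<\infty$.
If $u$ is moreover stable, then $u\equiv0$.
\end{itemize}
\end{theorem}

\begin{remark}
For $2<s<3$ this contains \cite[Theorem 1.1]{LWZ}, which concerns classical
solutions $u\in C^{2\delta}$, $s<\delta<3$. Two points of notation deserve
mention. The integrability condition is printed there with the weight
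$(1+|x|)^{n+2s}$, which is more restrictive than ours. Also,
$\|\varphi\|_{\Hs}^2$ is written there as a Gagliardo double integral. For
$s\ge1$ that integral diverges for every nonconstant smooth function. It stands
for the Fourier norm, which is how it is used in \cite[Sections 2 and 4]{LWZ}.
We do not know an earlier proof of Theorem \ref{main} for noninteger $s>3$, or
for integer $s\ge5$ in all dimensions.
\end{remark}

\begin{remark}
The idea is easiest to see for a stable solution. Put $W=|u|^{(p-1)/2}$ and
$T=W(-\Delta)^{-s}W$. Stability says that $T$ has norm at most $1/p$ on $L^2$,
while the equation says that $T(Wu)=Wu$. We show that passing from $L^2$ to
$L^2(|x|^{-2\beta}dx)$ multiplies the bound for the norm by an explicit ratio of
Gamma functions. For the weight dictated by scaling, \eqref{JL} is exactly the
condition that $T$ remain a contraction. When stability holds only outside a
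compact set, the same argument gives finite energy, and the Pohozaev identity
finishes the proof.
\end{remark}

\begin{remark}
Several of the tools are borrowed. Rewriting stability as a bound for $T$ is the
Birman-Schwinger principle \cite{Bi,Sc}. Diagonalization by the Mellin transform
is the method of Herbst \cite{He} and Yafaev \cite{Yaf} for sharp Hardy
inequalities. A comparison of the two sides of \eqref{JL} is what excludes
homogeneous solutions in \cite{DDW,FW}. Lemma \ref{mean} is a variant of the
mean value formula used by Silvestre \cite{Si}, and the iteration over radii in
Lemma \ref{growth} is that of Giaquinta and Giusti \cite{GG}. The plan of
improving the decay and then applying the Pohozaev identity goes back to
\cite{Fa}. We derive that identity by symmetrizing the kernel, as in \cite{OA}
and \cite[Section 3]{MW}. Our contribution is the weighted contraction argument
based on Theorem \ref{weighted}.
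\end{remark}

\section{Preliminary}

Throughout,
\[
h:=\frac{n-2s}2>0,\qquad k:=\frac{2s}{p-1},
\]
so that $p>p_s(n)$ if and only if $k<h$. Let $\Phi(x)=c_{n,s}|x|^{-2h}$,
$c_{n,s}>0$, be the fundamental solution of $(-\Delta)^s$, that is,
$\widehat\Phi(\xi)=|\xi|^{-2s}$. Set
\[
If:=\Phi*f,\qquad D(f_1,f_2):=\iint\Phi(x-y)f_1(x)f_2(y)\,dx\,dy .
\]

The space $\Hs$ is the completion of $C_c^\infty(\R^n)$ for $\|\cdot\|_{\Hs}$.
Since $s<n/2$, it embeds in $L^{2n/(n-2s)}$, and multiplication by a function in
$C_c^\infty$ is bounded on it. If $f$ is bounded with compact support, then
Plancherel's theorem gives
\begin{equation}\label{planch}
If\in\Hs,\qquad \|If\|_{\Hs}^2=D(f,f).
\end{equation}

For $\RE w>0$, $\ell=0,1,2,\dots$ and $0<\RE z<2h$, define
\[
G(w):=\frac{\Gamma(w+s)}{\Gamma(w)},\qquad
\Lambda_\ell(z):=4^s\,G\Big(\frac{\ell+z}2\Big)\,G\Big(\frac{\ell+2h-z}2\Big).
\]
The function $\Lambda_0$ is positive and continuous on $(0,2h)$, and \eqref{JL}
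reads
\begin{equation}\label{JL2}
p\,\Lambda_0(k)>\Lambda_0(h).
\end{equation}
We quote the classical action of $I$ on spherical harmonics, in the coordinates
$x=e^t\theta$, $(t,\theta)\in\R\times S^{n-1}$.

\begin{theorem}[see {\cite[Proposition 2]{DKK}}]\label{mellin}
Let $Y$ be a spherical harmonic of degree $\ell$, let $0<a<2h$, and let
$\phi(t)=\int_\R b(\xi)e^{i\xi t}d\xi$ with $b$ in the Schwartz class. If
$f(e^t\theta)=e^{-(a+2s)t}\phi(t)Y(\theta)$, then
\[
If(e^t\theta)=e^{-at}\,Y(\theta)\int_\R
\frac{b(\xi)}{\Lambda_\ell(a-i\xi)}\,e^{i\xi t}\,d\xi .
\]
\end{theorem}

For $0\le\beta<h$ put
\[
\kappa_\beta:=\frac{\Lambda_0(h)}{\Lambda_0(h-\beta)} .
\]
The next inequality takes the place of the monotonicity formula.

\begin{theorem}\label{weighted}
Let $0\le\beta<h$, and let $f_1,f_2$ be bounded real functions with compact
support in $\R^n\setminus\{0\}$. Then
\[
D\big(|x|^{-\beta}f_1,|x|^{\beta}f_2\big)
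\le\kappa_\beta\,D(f_1,f_1)^{1/2}D(f_2,f_2)^{1/2}.
\]
\end{theorem}

We derive it in Section \ref{sec3} from the following property of the Gamma
function, which is proved in Section \ref{sec5}.

\begin{theorem}\label{gamma}
For $0\le\beta<h$, $\ell\ge0$ and $\xi\in\R$,
\[
0<\Lambda_\ell(h-i\xi)\le\kappa_\beta\,|\Lambda_\ell(h-\beta-i\xi)| .
\]
\end{theorem}

\section{Weighted inequality and the proof of Theorem \ref{weighted}}\label{sec3}

Put $F_j(t,\theta)=e^{(n-h)t}f_j(e^t\theta)\in L^2(\R\times S^{n-1})$. With
$a=h-\beta$, the change of variables $x=e^t\theta$ gives
\[
D\big(|x|^{-\beta}f_1,|x|^{\beta}f_2\big)=\langle F_1,K_\beta F_2\rangle,
\qquad K_\beta F:=e^{at}\,I\big(e^{-(a+2s)t}F\big).
\]
The operator $K_\beta$ has the kernel
\[
c_{n,s}\,e^{-\beta(t-t')}\big(2\cosh(t-t')-2\,\theta\cdot\theta'\big)^{-h}.
\]
Since $2h<n$ and $\beta<h$, the integral of this kernel in either variable is a
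finite constant. Hence $K_\beta$ is bounded on $L^2(\R\times S^{n-1})$.

Take an orthonormal basis $(Y_m)$ of spherical harmonics, of degrees $\ell_m$,
and let $\widehat F(m,\xi)$ be the unitary Fourier transform in $t$ of the
$m$-th coefficient of $F$. By Theorem \ref{mellin} and density, $K_\beta$
multiplies $\widehat F(m,\xi)$ by $1/\Lambda_{\ell_m}(h-\beta-i\xi)$. So Theorem
\ref{gamma} and the Cauchy-Schwarz inequality give
\begin{align*}
\langle F_1,K_\beta F_2\rangle
&\le\kappa_\beta\sum_m\int_\R
\frac{|\widehat{F_1}(m,\xi)|\,|\widehat{F_2}(m,\xi)|}{\Lambda_{\ell_m}(h-i\xi)}\,d\xi\\
&\le\kappa_\beta\,\langle F_1,K_0F_1\rangle^{1/2}\langle F_2,K_0F_2\rangle^{1/2}.
\end{align*}
Finally, $\langle F_j,K_0F_j\rangle=D(f_j,f_j)$. \hfill$\Box$

\section{Energy estimates and Contraction argument}

In this section $u$ is a solution of \eqref{LE} satisfying \eqref{stab}, and
$f:=|u|^{p-1}u$. Constants $C$ may depend on $u$.

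\subsection{Energy estimates}

Fix $\eta\in C_c^\infty(\R^n\setminus\{0\})$ equal to $1$ on $\{1\le|x|\le2\}$.
For large $R$, testing \eqref{stab} with $\eta(x/R)$ gives
$\int_{R\le|x|\le2R}|u|^{p-1}\le CR^{2h}$. Summing over dyadic annuli, we get
\begin{equation}\label{pot}
\int_{B_R}|u|^{p-1}\le CR^{2h},\qquad
\int_{|x|>R}|u|^{p-1}|x|^{-4h}\le CR^{-2h}\qquad(R\ge1).
\end{equation}

Given $R_1\ge4R_0$, define, for measurable $v\ge0$,
\[
W:=|u|^{\frac{p-1}2}\one_{\{|x|\ge R_1\}},\qquad Tv:=W\,I(Wv),\qquad
\|v\|_\beta:=\big\||x|^{-\beta}v\big\|_{L^2(\R^n)}.
\]
In particular $\|\cdot\|_0$ is the $L^2$ norm. The map $T$ is additive and
preserves order.

\begin{lemma}\label{contraction}
Let $q>1/p$. If $R_1$ is large enough, then for all $v\ge0$ and $0\le\beta<h$,
\[
\|Tv\|_0\le q\,\|v\|_0,\qquad \|Tv\|_\beta\le q\,\kappa_\beta\,\|v\|_\beta .
\]
\end{lemma}

\begin{proof}
Fix $\zeta\in C_c^\infty(B_{2R_0})$ equal to $1$ near $\overline{B_{R_0}}$.
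Applying \eqref{stab} to $(1-\zeta)\varphi$ gives
\begin{equation}\label{stab2}
\sqrt p\,\|W\varphi\|_0\le\|\varphi\|_{\Hs}+\|\zeta\varphi\|_{\Hs}
\end{equation}
for $\varphi\in C_c^\infty(\R^n)$. By density and Fatou's lemma, this holds for
all $\varphi\in\Hs$.

By monotone convergence we may assume that $v$ is bounded with compact support,
and that $\|v\|_0=1$. Take $\varphi=I(Wv)$, so that $W\varphi=Tv$. By
\eqref{planch}, $\|\varphi\|_{\Hs}^2=\int v\,Tv\le\|Tv\|_0$. On $B_{2R_0}$, the
Cauchy-Schwarz inequality and \eqref{pot} give
\[
|\nabla^j\varphi|\le C_j\int Wv\,|y|^{-2h}dy\le C_jR_1^{-h}\qquad(j\ge0),
\]
with constants independent of $R_1$ and $v$. Thus \eqref{stab2} shows that
$\|Tv\|_0$ is finite and that
\[
\sqrt p\,\|Tv\|_0\le\|Tv\|_0^{1/2}+CR_1^{-h}.
\]
For large $R_1$ this forces $\|Tv\|_0\le q$.

Next, let $v_1,v_2\ge0$ be bounded with compact support. Theorem
\ref{weighted}, applied with $f_j=Wv_j$, yields
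\[
\int v_1\,|x|^{-\beta}\,T\big(|x|^\beta v_2\big)
\le\kappa_\beta\Big(\int v_1Tv_1\Big)^{1/2}\Big(\int v_2Tv_2\Big)^{1/2}
\le q\,\kappa_\beta\|v_1\|_0\|v_2\|_0 .
\]
The second estimate follows by duality and monotone convergence.
\end{proof}

We now put the equation in integral form. Fix a radial
$\chi\in C_c^\infty(B_1)$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/2}$. Set
\[
\Phi_\rho(x):=\chi(x/\rho)\Phi(x),\qquad
\tau(R):=R^{2s}\int_{\R^n}\frac{|u(y)|}{(R+|y|)^{n+2s}}\,dy .
\]

\begin{lemma}\label{mean}
If $0<\rho\le R$ and $|x|\le3R$, then
\[
|u(x)-\Phi_\rho*f(x)|\le C\,(R/\rho)^n\,\tau(R).
\]
\end{lemma}

\begin{proof}
Define the radial distribution $\psi$ by $(-\Delta)^s\Phi_1=\delta_0-\psi$. Then
$\widehat\psi=1-|\xi|^{2s}\widehat{\Phi_1}$ is continuous. For $\xi\neq0$ it
equals $|\xi|^{2s}$ times the Fourier transform of $(1-\chi)\Phi$. Hence it
decays rapidly, because $\Delta^j((1-\chi)\Phi)\in L^1$ for all integers $j>s$.
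So $\psi$ is a bounded continuous function. Away from the origin, the kernel of
$(-\Delta)^s$ is a multiple of $|x|^{-n-2s}$ (zero if $s$ is an integer), and
$\Phi_1\in L^1$ is supported in $B_1$. Therefore
$|\psi(x)|\le C(1+|x|)^{-n-2s}$.

By scaling, $(-\Delta)^s\Phi_\rho=\delta_0-\psi_\rho$ with
$\psi_\rho=\rho^{-n}\psi(\cdot/\rho)$. Test the equation with
$\Phi_\rho*\varphi\in C_c^\infty$, where $\varphi\in C_c^\infty$ is arbitrary.
Fubini's theorem gives
\[
u=\Phi_\rho*f+\psi_\rho*u ,
\]
everywhere since all three terms are continuous. For $|x|\le3R$ we have
$R+|y|\le4(R/\rho)(\rho+|x-y|)$, so that
\[
|\psi_\rho(x-y)|\le\frac{C\rho^{2s}}{(\rho+|x-y|)^{n+2s}}
\le C\Big(\frac R\rho\Big)^n\frac{R^{2s}}{(R+|y|)^{n+2s}} .\qedhere
\]
\end{proof}

Once $R_1$ is fixed, we write
\[
g:=W|u|,\qquad g_0:=W\,I\big(|f|\one_{B_{R_1}}\big).
\]
Outside $B_{R_1}$ we have $g^2=|u|^{p+1}$ and $Wg=|f|$, so
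\begin{equation}\label{split}
W\,I(|f|)=Tg+g_0 .
\end{equation}
Moreover $g_0\le CW|x|^{-2h}$, and therefore $g_0\in L^2$ by \eqref{pot}.

\begin{lemma}\label{growth}
For every $a<\min\{k,h\}$ there is $C$ such that
\[
\tau(R)\le CR^{-a},\qquad \int_{B_R}|u|^{p+1}\le CR^{2(h-a)}\qquad(R\ge1).
\]
\end{lemma}

\begin{proof}
Fix $q\in(1/p,1)$ and $R_1$ as in Lemma \ref{contraction}, and let
$N(r):=\|g\|_{L^2(B_r)}<\infty$. Let $\rho\le R$ and $r\le3R$. Since
$0\le\Phi_\rho\le\Phi\one_{B_\rho}$, Lemma \ref{mean} gives
\[
g\le T\big(g\one_{B_{r+\rho}}\big)+g_0+C(R/\rho)^n\tau(R)\,W
\quad\hbox{in }B_r .
\]
Taking $L^2$ norms and using \eqref{pot}, we obtain
\[
N(r)\le qN(r+\rho)+C(R/\rho)^n\big(1+R^h\tau(R)\big).
\]
Start from $r=R$ and use this successively with $\rho=R/j^2$, $j=1,2,\dots$. All
the radii stay below $3R$. Since $q^jN(3R)\to0$ and $\sum_jq^jj^{2n}<\infty$, we
get $N(R)\le C(1+R^h\tau(R))$. Hence
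\begin{equation}\label{cacc}
\int_{B_R}|u|^{p+1}\le C\big(1+R^{2h}\tau(R)^2\big)\qquad(R\ge1).
\end{equation}

It remains to bound $\tau$. Suppose that $\tau(R)\le CR^{-a}$ for $R\ge1$, where
$-2s\le a<\min\{k,h\}$. By Definition \ref{def} this is true for $a=-2s$. Then
\eqref{cacc} and H\"older's inequality give
\[
R^{-n}\int_{B_R}|u|\le CR^{-a'},\qquad
a':=\frac{2s+2a}{p+1}=k-\frac2{p+1}(k-a).
\]
Since $a'>a\ge-2s$,
\[
\tau(R)\le C\sum_{j\ge0}2^{-2sj}\,(2^jR)^{-n}\int_{B_{2^jR}}|u|\le CR^{-a'} .
\]
The iterates of $a\mapsto a'$ increase to $k$, so any exponent below
$\min\{k,h\}$ is passed after finitely many steps. The second estimate now
follows from \eqref{cacc}.
\end{proof}

\subsection{Contraction argument and the proof of Theorem \ref{main}}

In each of the three cases we have $p\Lambda_0(\min\{k,h\})>\Lambda_0(h)$. If
$k\ge h$ this says $p>1$, and if $k<h$ it is \eqref{JL2}. By continuity there is
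$a\in(0,\min\{k,h\})$ with $p\Lambda_0(a)>\Lambda_0(h)$. Put $\beta=h-a$, so
that $\kappa_\beta<p$. Choose $q>1/p$ with $q<1$ and $q\kappa_\beta<1$, and fix
$R_1$ as in Lemma \ref{contraction}.

\medskip
\noindent{\bf Step 1.} $u\in L^{p+1}(\R^n)$.

Lemma \ref{growth}, used with an exponent between $a$ and $\min\{k,h\}$, shows
that $\|g\|_\beta<\infty$ and that $\tau(R)\to0$ as $R\to\infty$. By Lemma
\ref{mean} with $\rho=R$,
\begin{equation}\label{limit}
u(x)=\lim_{R\to\infty}\Phi_R*f(x)\qquad(x\in\R^n).
\end{equation}
Thus $|u|\le I(|f|)$, and \eqref{split} gives $g\le Tg+g_0$. Iterating,
\[
g\le T^mg+\sum_{j=0}^{m-1}T^jg_0\qquad(m\ge1).
\]
Since $\|T^mg\|_\beta\le(q\kappa_\beta)^m\|g\|_\beta\to0$, a subsequence of
$T^mg$ tends to zero almost everywhere. Hence $g\le\sum_{j\ge0}T^jg_0$, and
\[
\|g\|_0\le\frac{\|g_0\|_0}{1-q}<\infty .
\]

\medskip
\noindent{\bf Step 2.} We have $u=If\in\Hs$ and
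\begin{equation}\label{energy}
\|u\|_{\Hs}^2=D(f,f)=\int_{\R^n}|u|^{p+1}.
\end{equation}

By Step 1 and \eqref{pot}, $\int Wg\,|y|^{-2h}dy<\infty$. So $I(|f|)$ is locally
bounded, and \eqref{limit} gives $u=If$ by dominated convergence. With
$f_j:=f\one_{B_j}$ we also have
\begin{equation}\label{abs}
D(|f|,|f|)=\int g\,Tg+2\int g\,g_0+D\big(|f_{R_1}|,|f_{R_1}|\big)<\infty .
\end{equation}
By \eqref{planch}, \eqref{abs} and dominated convergence, $(If_j)$ is a Cauchy
sequence in $\Hs$ as $j\to\infty$. It converges pointwise to $u$. Hence
$u\in\Hs$ and $\|u\|_{\Hs}^2=D(f,f)=\int fu$.

\medskip
\noindent{\bf Step 3.} If $p\ne p_s(n)$, then $u\equiv0$.

Let $X(x)=x\,\chi(x/R)$ and
$\Phi^\varepsilon(x)=c_{n,s}(|x|^2+\varepsilon^2)^{-h}$. Note that $f\in C^1$.
Integrate by parts, and then symmetrize using that $\nabla\Phi^\varepsilon$ is
odd:
\[
-\int(\Phi^\varepsilon*f)\Div(fX)
=\frac12\iint f(x)f(y)\,\big(X(x)-X(y)\big)\cdot\nabla\Phi^\varepsilon(x-y)\,dx\,dy .
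\]
This is justified by \eqref{abs} and
$|\nabla\Phi^\varepsilon|\le C_\varepsilon\Phi$. As $\varepsilon\to0$, we have
$\Phi^\varepsilon*f\to u$ pointwise and locally boundedly. So the left side
tends to
\[
-\int u\Div(fX)=\int f\,X\cdot\nabla u=-\frac1{p+1}\int|u|^{p+1}\Div X .
\]
The Lipschitz constant of $X$ does not depend on $R$, and
$|z|\,|\nabla\Phi^\varepsilon(z)|\le2h\Phi(z)$. Hence the integrand on the right
is at most $C|f(x)f(y)|\Phi(x-y)$, uniformly in $\varepsilon$ and $R$. Let
$\varepsilon\to0$ and then $R\to\infty$. Since
$z\cdot\nabla\Phi(z)=-2h\Phi(z)$, dominated convergence gives the Pohozaev
identity
\[
\frac n{p+1}\int_{\R^n}|u|^{p+1}=h\,D(f,f).
\]
Now $\frac n{p+1}\ne h$ when $p\neq p_s(n)$, so \eqref{energy} forces
$u\equiv0$. This proves (1) and (2).

\medskip
\noindent{\bf Step 4.} The case $p=p_s(n)$.

The first assertion of (3) is \eqref{energy}. If $u$ is stable, the stability
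inequality extends to all $\varphi\in\Hs$ by density and Fatou's lemma. Taking
$\varphi=u$ gives $p\int|u|^{p+1}\le\int|u|^{p+1}<\infty$, so $u\equiv0$.
\hfill$\Box$

\section{Algebraic analysis: The proof of Theorem \ref{gamma}}\label{sec5}

Put $w=(\ell+h+i\xi)/2$ and $b=\beta/2$. Since $G(\bar w)=\overline{G(w)}$ and
$G$ has no zeros in the right half-plane,
\[
\Lambda_\ell(h-i\xi)=4^s|G(w)|^2>0,\qquad
|\Lambda_\ell(h-\beta-i\xi)|=4^s|G(w-b)\,G(w+b)| .
\]
The quotient of these two numbers is $e^{\RE L(w)}$, where
\[
L(w):=2\log G(w)-\log G(w-b)-\log G(w+b),\qquad \RE w>b .
\]
From the classical formula
$(\log\Gamma)''(w)=\int_0^\infty\frac{te^{-wt}}{1-e^{-t}}\,dt$ we obtain
\begin{align*}
L(w)&=-\int_{-b}^b(b-|\sigma|)\,(\log G)''(w+\sigma)\,d\sigma\\
&=\int_0^\infty e^{-wt}\,\frac{(2\cosh bt-2)(1-e^{-st})}{t\,(1-e^{-t})}\,dt .
\end{align*}
Thus $L$ is the Laplace transform of a nonnegative function. Since
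$\RE w\ge h/2>b$, it follows that $\RE L(w)\le L(h/2)=\log\kappa_\beta$.
\hfill$\Box$

\end{document}
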